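# The speed of information in mobile and delay tolerant networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nodes of density $\nu$ move independently at speed $v$, change direction at rate $\tau$, and pass on a message instantly whenever they are within unit distance. Jacquet, Mans and Rodolakis asked how fast the message spreads and gave upper bounds at low density. For $\tau>0$, in dimensions two and three, we prove that the informed region is asymptotically a ball growing at a deterministic speed $c(\nu)$. This speed is finite exactly below the percolation threshold. We determine its low-density asymptotics, including the constant: in the plane, $c(\nu)\sim (v^2/\tau)\sqrt{8\pi\nu/\log(1/\nu)}$. For straight-line motion in the plane, we prove that the message is strictly faster than the nodes at every density, and that its relative excess speed is $\exp(-\Theta(\log^2(1/\nu)))$.

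## 1. Introduction

### The model

A *flight* is a path $X$ in $\mathbb R^d$ with $X_0=0$ and velocity $vw_t$. The unit vector $w_t$ is redrawn uniformly at the times of a Poisson process of rate $\tau\ge0$. Unless it is prescribed, $w_0$ is uniform and $t$ ranges over $\mathbb R$.

The measure $m=\int P(x+X\in\cdot)\,dx$ on paths is invariant under isometries, time shifts and time reversal. The *nodes* are the points of a Poisson process $\Pi$ of intensity $\nu m$. This is the infinite-volume limit of the model in [9].

A *journey* consists of nodes $\omega_0,\dots,\omega_k$ and times $t_0\le\dots\le t_{k+1}$ such that
$$|\omega_i(t_i)-\omega_{i-1}(t_i)|\le1\qquad(1\le i\le k).$$
Node $\omega_i$ carries the message during $[t_i,t_{i+1}]$, and there are $k$ *hops*. The *trace* is $\bigcup_i\omega_i([t_i,t_{i+1}])$. We write $(\omega_0,t_0)\to(\omega_k,t_{k+1})$. A journey is *simple* if its nodes are distinct. Erasing loops makes any journey simple without changing its endpoints.

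Given a source $\omega_*\in\Pi$, a node $\omega$ is *informed* at time $t$ if $(\omega_*,0)\to(\omega,t)$. Let $\rho_t$ be the supremum of $|\omega(t)|$ over informed nodes.

We write $B(x,r)$ for the closed ball, $B(r)=B(0,r)$, and $|B|$ for the volume of $B(1)$. Let $\nu_c$ be the percolation threshold of the Gilbert graph, which joins Poisson points at distance at most 1. Numerically, $\nu_c\approx1.44$ in the plane.

### Previous results

Jacquet, Mans and Rodolakis [9] gave an upper bound on the speed which is finite only for $\nu<1/|B|$, that is, $\nu<0.318\ldots$ in the plane. As $\nu\to0$, their planar bound is asymptotic to $v\sqrt{8\pi\nu v/\tau}$ for $\tau>0$, and is $(1+O(\nu^2))v$ for $\tau=0$.

More is known for related models.

- For random walks on $\mathbb Z^d$ that communicate only when they share a site, Kesten and Sidoravicius proved linear growth [10] and a shape theorem [11], with an unidentified limit shape. Dauvergne and Sly [3] proved linear growth when informed and uninformed walks have different rates.
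- For the lattice model, Gaudillière and Nardi [6] proved the low-density upper bound $O(\sqrt\nu)$. They argued heuristically that this is the right order in the plane.
- Pettarin, Pietracaprina, Pucci and Upfal [17] determined the broadcast time on a sparse finite grid up to polylogarithmic factors.
- Kong and Yeh [12] obtained a dichotomy between linear and sublinear delay for other mobility models. For Brownian nodes, see [16] on supercritical broadcasting, and [7] on positive speed at every density, even with slow recovery.
- In frog models the uninformed particles do not move, which makes passage times subadditive. See [1] for a continuum shape theorem, and [19] for the rate at which the lattice time constant diverges at low density.

### Results

For independent flights $X,Y$, let $W_t=\bigcup_{0\le s\le t}B(X_s-Y_s,1)$.

**Theorem 1.** *Let $d\in\{2,3\}$ and $\tau>0$. For every $\nu>0$ there is a deterministic $c(\nu)\in(0,\infty]$ with the following properties.*

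*(a) Almost surely, the following holds for every source. If $c_-<c(\nu)$, then for all large $t$ every node in $B(c_-t)$ is informed at time $t$. If $c_+>c(\nu)$, then for all large $t$ no node outside $B(c_+t)$ is informed at time $t$.*

*(b) $c(\nu)<\infty$ if and only if $\nu<\nu_c$. Moreover, $c(\nu)\to\infty$ as $\nu\uparrow\nu_c$.*

*(c) As $\nu\to0$ with $v,\tau$ fixed,*
$$c(\nu)\sim\frac{v^2}{\tau}\sqrt{\frac{8\pi\nu}{\log(1/\nu)}}\quad(d=2),\qquad\qquad c(\nu)\sim2v\sqrt{\frac{\kappa\nu}{3\tau}}\quad(d=3),$$
*where, for $d=3$, $\kappa=\lim_{t\to\infty}E|W_t|/t\in(0,\infty)$.*

**Theorem 2.** *Let $d=2$ and $\tau=0$. There is an absolute constant $C$ such that, for all small $\nu$, almost surely and for every source,*
$$1+e^{-C\log^2(1/\nu)}\le\liminf_{t\to\infty}\frac{\rho_t}{vt}\le\limsup_{t\to\infty}\frac{\rho_t}{vt}\le1+e^{-\log^2(1/\nu)/C}.$$
*By monotonicity, $\liminf\rho_t/t>v$ for every $\nu>0$.*

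Thus neither planar bound of [9] has the right order. The first is too large by a factor of order $\sqrt{\log(1/\nu)}$. In the second, the true correction to $v$ is positive but smaller than every power of $\nu$.

To my knowledge, Theorem 1 is the first shape theorem for a continuum network in which all nodes move. I also know of no earlier determination of the low-density speed, with its constant, for a model of Kesten–Sidoravicius type in $d\ge2$. For $\tau=0$ we do not prove that $\rho_t/t$ converges.

### Standard tools

We use four published facts.

- **Mecke formula** [13]. Summing over $k$-tuples of distinct nodes,
$$E\sum F(\omega_1,\dots,\omega_k,\Pi\setminus\{\omega_1,\dots,\omega_k\})=\nu^k\int EF(\omega_1,\dots,\omega_k,\Pi)\,dm^{\otimes k}.$$
- **BK inequality** [2]. The probability that several increasing events are witnessed by pairwise disjoint finite sets of nodes is at most the product of their probabilities.
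- **Subcritical decay** [15, §10.1]. In a subcritical Gilbert graph, the probability that two balls of fixed radius are connected decays exponentially in their distance.
- **Oriented percolation** [4, 14]. Independent or 1-dependent oriented percolation on $\{(i,j):i\ge0,\ i+j\text{ even}\}$ survives with positive probability when its density is close enough to 1.

We rescale time so that $v=1$. The letter $C$ denotes finite constants that may change from line to line. Until Section 6 we assume $\tau>0$ and put $D=1/(d\tau)$. We write $Z$ for Brownian motion with generator $D\Delta$, and $\varphi_t$ for its density at time $t$.

## 2. Estimates for flights

**Lemma 3.** *The following hold uniformly in the initial directions.*

*(i) For small $\lambda\in\mathbb R^d$ and all $r,t>0$,*
$$Ee^{\lambda\cdot X_t}\le Ce^{(D|\lambda|^2+C|\lambda|^3)t},\qquad P\Big(\sup_{0\le s\le t}|X_s|\ge r\Big)\le Ce^{-r^2/(Ct)}.$$

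*(ii) $(X_{Ts}/\sqrt T)_{s\ge0}$ converges in law to $Z$ as $T\to\infty$.*

*(iii) $P(X_t\in B(x,1))=|B|\varphi_t(x)+o(t^{-d/2})$, uniformly in $x$. The same holds for $X-Y$ with $\varphi_{2t}$ in place of $\varphi_t$.*

*Proof.* (i) Put $u=\lambda\cdot w/\tau$ and $f(x,w)=e^{\lambda\cdot x}(1+u+u^2)$. The generator of $(X,w)$ sends $f$ to
$$e^{\lambda\cdot x}(D|\lambda|^2+\tau u^3)\le(D|\lambda|^2+C|\lambda|^3)f.$$
This gives a supermartingale and the first bound. For $r\le t$, the second bound follows from the maximal inequality, with $|\lambda|$ a small multiple of $r/t$. For $r>t$ the probability is zero.

(ii) Apply Donsker's theorem to the straight legs of the flight. They occur at rate $\tau$, and each coordinate of a leg has variance $2/(d\tau^2)$.

(iii) Each unit time interval independently contains, with fixed positive probability, a complete leg of length at least $1/2$. Conditioning on the turning times therefore gives
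$$|Ee^{i\xi\cdot X_t}|\le Ce^{-t\min(|\xi|^2,1)/C}.$$
Together with (ii) and Fourier inversion, this proves the local limit theorem for integrable test functions with compactly supported Fourier transform. The indicator of a ball lies between two such functions with arbitrarily close integrals, as in Stone's method [18]. The proof for $X-Y$ is the same. ∎

## 3. Existence of the speed

We first prove a crude bound on passage times. It implies that, on the relevant time scale, no node visits two well-separated cylinders. Crossing times of such cylinders are then essentially independent, even when the crossings begin at random times. This yields both linear growth and convergence.

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-A})$ for every $A$. In Lemmas 4 and 5, the estimates are locally uniform in $\nu\in(0,\infty)$.

### 3.1 Crude links

**Lemma 4.** *Let $\ell=n^{0.01}$ and $\Omega=B(n^2)\times[-n^2,n^2]$. The following hold w.o.p.*

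*(a) For every $(x,s)\in\Omega$, the ball $B(x,\ell)$ contains a node at time $s$.*

*(b) Suppose that $(\omega(s),s),(\omega'(t),t)\in\Omega$ and $t-s\ge\ell|\omega(s)-\omega'(t)|+\ell^2$. Then $(\omega,s)\to(\omega',t)$ by a journey whose trace stays within $C\ell^2$ of the segment $[\omega(s),\omega'(t)]$.*

*Proof.* Part (a) follows from Poisson void probabilities at integer points and times, since nodes have unit speed.

For (b), fix $x$ and $u\in[\ell^2/2,2\ell^2]$. We first show that w.o.p. every node $\omega$ with $\omega(0)\in B(x,3\ell)$ reaches every other node $\omega'$ with $\omega'(u)\in B(x,3\ell)$, during $[0,u]$ and through a single relay.

Let $b=\ell^{1.8}$. By Lemma 3(i), w.o.p. all such $\omega$ stay in $B(x,4\ell)$ during $[0,b]$, and all such $\omega'$ do so during $[u-b,u]$. Fix two paths with these properties. For a third path $\gamma$, set
$$F(\gamma)=\int_0^b\mathbf 1_{|\gamma(s)-\omega(s)|\le1}\,ds\ \int_{u-b}^u\mathbf 1_{|\gamma(t)-\omega'(t)|\le1}\,dt.$$
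Lemma 3(iii) gives $\int F\,dm\ge b^2\ell^{-d}/C$. It also gives $P(X_t\in B(y,1))\le C(1+t)^{-d/2}$ for all $y$, so the Markov property yields $\int F^2dm\le Cb^2\ell^{-d}\log^2\ell$. By Cauchy–Schwarz, for large $\ell$,
$$m(F>0)\ge \frac{\ell^{3.6-d}}{C\log^2\ell}\ge\ell^{1/2}.$$
Hence there is a relay with probability at least $1-e^{-\nu\sqrt\ell}$. The Mecke formula allows us to sum over the pairs $\omega,\omega'$. By a union bound, the conclusion holds w.o.p. for all relevant lattice points $x$ and all time intervals with integer endpoints and length in $[\ell^2/2,2\ell^2]$.

Now divide both $[s,t]$ and the segment into $\lfloor(t-s)/\ell^2\rfloor$ equal parts. The time steps lie in $[\ell^2,2\ell^2]$, and the space steps are at most $\ell$. Use (a) to choose a node near each division point. Round each time interval inward to integers, and join consecutive nodes by a relay. Each step has at most two hops, so its trace has diameter at most $C\ell^2$. ∎

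### 3.2 Crossing times

Put $g=n^{0.95}$ and $h=n^{0.97}$. For a unit vector $e$, let
$$U_n(x,e)=\{z:0\le(z-x)\cdot e\le n,\ \operatorname{dist}(z,x+\mathbb Re)\le n\}.$$
A *crossing* is a journey with trace in $U_n(x,e)$ that starts in $B(x,g)$ and ends in $B(x+ne,g)$.

Let $S_n(x,e,s)$ be the infimum of $t-s$ over crossings that start no earlier than $s$ and end at time $t$, truncated at $n^{1.02}$. Its law does not depend on $(x,e,s)$, and we write $S_n$ for a variable with this law.

Apply Lemma 4 to nodes near $x+ge/2$ and $x+(n-g/2)e$. It shows that w.o.p. the truncation is inactive for all $e$ and all $|x|,|s|\le n^{1.5}$.

**Lemma 5.** *Fix $x,e,s$ and $1\le k\le n^{0.2}$. Define*
$$x_i=x+(i-1)(n+g)e,\qquad s_1=s,\qquad S^i=S_n(x_i,e,s_i),\qquad s_{i+1}=s_i+S^i+h.$$

*(a) The sequence $(S^i)_{i\le k}$ can be coupled to agree w.o.p. with independent copies of $S_n$.*

*(b) W.o.p. some journey starts in $B(x,g)$ no earlier than $s$, and ends in $B(x_k+ne,g)$ by time $s+\sum_iS^i+kh$. Its trace lies in $\bigcup_iU_n(x_i,e)\cup\bigcup_{i\ge2}B(x_i,3g)$.*

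*Proof.* By invariance, take $x=0$ and $s=0$. All relevant times lie in $[0,n^{1.3}]$. Let $A_i$ be the set of paths that visit $U_n(x_i,e)$ during this interval. The cylinders are at distance at least $g$ from each other, so Lemma 3(i) gives
$$m(A_i\cap A_j)\le n^Ce^{-n^{0.6}/C}\qquad(i\ne j).$$
Thus there are independent copies $\Pi_i$ of $\Pi$ such that w.o.p. $\Pi_i$ agrees with $\Pi$ on $A_i$ for every $i$.

Run the recursion using $\Pi_i$ in the $i$th cylinder. Then $s_i$ depends only on $\Pi_1,\dots,\Pi_{i-1}$. Since $\Pi_i$ is stationary in time, (a) follows.

For (b), choose in each cylinder a crossing that ends by time $s_i+S^i+1$. Consecutive crossings are separated by distance at most $3g$ and by time at least $h-1\ge3\ell g+\ell^2$. Join them using Lemma 4. ∎

We now use the second-moment method of Kesten and Hammersley [8]. Approximate subadditivity in law is also the basis of [11].

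Fix a large $n_0$ and set $n_{j+1}=2n_j+n_j^{0.95}$. Then $n_j/2^j$ has a finite positive limit. For $k=2$ and $n=n_j$, the journey in Lemma 5 is a crossing at scale $n_{j+1}$. Hence, in a suitable coupling, w.o.p.
$$S_{n_{j+1}}\le S'+S''+2n_j^{0.97},$$
where $S',S''$ are independent copies of $S_{n_j}$.

Let $a_j$, $b_j$ and $\sigma_j^2$ be the mean, $L^2$ norm and variance of $2^{-j}S_{n_j}$. The truncation controls the exceptional event. With $\epsilon_j=C2^{-0.03j}$, we obtain
$$a_{j+1}\le a_j+\epsilon_j,\qquad b_{j+1}\le(b_j^2-\sigma_j^2/2)^{1/2}+\epsilon_j.$$
So $a_j$ converges and $b_j$ is bounded. Also $\sigma_j^2/2\le b_j^2-b_{j+1}^2+C\epsilon_j$, whence $\sum\sigma_j^2<\infty$. By Chebyshev's inequality, there is $\mu=\mu(\nu)\in[0,\infty)$ such that
$$\frac{ES_{n_j}}{n_j}\to\mu,\qquad\sum_jP\big(|S_{n_j}-\mu n_j|>\varepsilon n_j\big)<\infty\quad\text{for all }\varepsilon>0.\tag{1}$$

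Each $a_j$ is continuous in $\nu$, since it is the mean of a bounded function of the nodes in a set of finite measure. Moreover, $\lim a_j=\inf_j(a_j+\sum_{i\ge j}\epsilon_i)$, with $\epsilon_i$ locally uniform in $\nu$. Therefore
$$\mu\text{ is upper semicontinuous in }\nu.\tag{2}$$

We define $c(\nu)=1/\mu(\nu)$.

### 3.3 The message is at least this fast

**Proposition 6.** *Fix $\varepsilon,K>0$. The following holds w.o.p. as $N\to\infty$. Suppose that $(\omega(s),s)$ and $(\omega'(t),t)$ lie in $B(KN)\times[-KN,KN]$ and*
$$t-s\ge\mu|\omega(s)-\omega'(t)|+\varepsilon N.$$
*Then $(\omega,s)\to(\omega',t)$ by a journey whose trace stays within $N^{0.92}$ of the segment $[\omega(s),\omega'(t)]$.*

*Proof.* Choose $n=n_j\in[N^{0.9},3N^{0.9}]$. For distinct lattice points $x,y\in B(2KN)$ and an integer starting time, apply Lemma 5 in the direction of $y-x$, with
$$k=\lceil|x-y|/(n+g)\rceil\le CN^{0.1}.$$
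Since $kn^{2.04}\le CN^{1.94}$, Hoeffding's inequality and (1) show that w.o.p.
$$\sum_iS^i+kh\le\mu|x-y|+\varepsilon N/2.$$
Take a union bound over $x$, $y$ and the starting time.

Now choose $x,y$ within bounded distance of $\omega(s),\omega'(t)$. Lemma 4 attaches $\omega$ and $\omega'$ to the two ends of the chain. These links cover distance $O(n)$, so it suffices to reserve time $O(\ell n)=o(N)$ at each end. The whole trace stays within $O(n)$ of the segment. ∎

Borel–Cantelli now proves the first assertion of Theorem 1(a).

### 3.4 The message is no faster

We must exclude fast journeys that leave the cylinders. The key observation is that, between two points realizing its diameter, a trace stays in the slab that those points determine.

**Proposition 7.** *Let $0<\varepsilon<\mu$ and $K>0$. For $n=n_j$, let $E_j$ be the event that some journey in $B(Kn)\times[0,Kn]$ has duration at most $(\mu-\varepsilon)n$ and a trace of diameter at least $n$. Then $\sum_jP(E_j)<\infty$.*

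*Proof.* Fix a small $\eta>0$ with $(6\mu+3)\eta<\varepsilon/2$. Stop such a journey when its diameter first reaches $(1-4\eta)n$. Its diameter $r$ then exceeds this value by at most 1.

Let $a,b$ realize the diameter, visited in this order at times $t_a\le t_b$. Put $e'=(b-a)/r$. The trace lies in $B(a,r)\cap B(b,r)$, and hence in the slab $0\le(z-a)\cdot e'\le r$.

Choose $(x,e,s)$ from a deterministic net, of size bounded independently of $n$, such that
$$|x-(a-2\eta ne')|\le\frac{\eta n}{10},\qquad|e-e'|\le\frac\eta{10},\qquad3\mu+1\le\frac{t_a-s}{\eta n}\le3\mu+2.$$
The part of the journey from $a$ to $b$ lies in $U_n(x,e)$, at distance at least $\eta n$ from its two flat faces. Also, $|a-x|$ and $|b-(x+ne)|$ are at most $2.2\eta n$.

On the events of Lemma 4(a) and Proposition 6, extend this part at both ends:

- Begin at time $s$ at a node within $\ell$ of $x+ge/2$.
- End at time $t_b+(3\mu+1)\eta n$ at a node within $\ell$ of $x+(n-g/2)e$.

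Both extensions stay in $U_n(x,e)$, because $n^{0.92}=o(g)$. Therefore $S_n(x,e,s)<(\mu-\varepsilon/2)n$. Sum over the net and apply (1). ∎

Suppose now that $\mu>0$ and $c_+>1/\mu$. Fix small $\varepsilon,\delta>0$. For large $t$, choose $n=n_j\in[\delta t/3,\delta t]$.

If a journey from the source leaves $B(c_+t)$ by time $t$, stop it when it does so. Cut it into successive pieces, each ending when its displacement first reaches $n$. There are at least $(c_+t-|\omega_*(0)|)/(n+1)-1$ complete pieces. By Proposition 7, almost surely for large $t$, each lasts more than $(\mu-\varepsilon)n$. Hence
$$1\ge(\mu-\varepsilon)(c_+-\delta-o(1)),$$
which is false for small $\varepsilon,\delta$. This proves Theorem 1(a). ∎

## 4. The threshold

**Below $\nu_c$.** Choose $\delta\in(0,1)$ with $\nu(1+2\delta)^d<\nu_c$. Let $G_i$ join nodes that are within distance $1+2\delta$ at time $i\delta$. Each $G_i$ is a subcritical Gilbert graph. These graphs are strongly correlated, but a simple journey uses essentially disjoint sets of nodes in them.

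Consider a simple journey $\omega_0,\dots,\omega_k$ during $[0,M\delta]$, starting in a fixed bounded set. Choose indices $0=j_0\le\dots\le j_M=k$ such that $\omega_{j_i}$ carries the message at time $i\delta$. Let $z_i\in\mathbb Z^d$ be nearest to $\omega_{j_i}(i\delta)$.

The nodes $\omega_{j_i},\dots,\omega_{j_{i+1}}$ form a path in $G_i$. If $|z_{i+1}-z_i|>6$, its interior nodes form a nonempty path from $B(z_i,5)$ to $B(z_{i+1},5)$. These interiors are disjoint for different $i$.

By the BK inequality and subcritical decay, there is $a>0$ such that a given sequence $(z_i)$ arises with probability at most $\prod_iCe^{-a|z_{i+1}-z_i|}$. Summing over sequences with $|z_M-z_0|\ge KM$ gives at most
$$Ce^{-aKM/2}\Big(C\sum_{z\in\mathbb Z^d}e^{-a|z|/2}\Big)^M.$$
For large $K$ this is summable in $M$. Hence $c(\nu)\le K/\delta<\infty$.

**At and above $\nu_c$.** For $R\ge1$, let $p(R)$ be the probability that the Gilbert graph at time 0 joins $B(R)$ to the complement of $B(2R)$. This event depends only on the nodes in $B(3R)$.

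If $p(R)$ were smaller than a suitable constant $p_0(d)>0$, it would remain so at a slightly larger density. The Peierls argument for finitely dependent percolation on $R\mathbb Z^d$ would then exclude percolation at that larger density. Thus, when $\nu\ge\nu_c$, we have $p(R)\ge p_0$ for all $R$.

Such a connection is a journey of duration zero and diameter at least $R$. Proposition 7 therefore forces $\mu(\nu)=0$.

Finally, (2) gives $\limsup_{\nu\uparrow\nu_c}\mu(\nu)\le\mu(\nu_c)=0$. This proves Theorem 1(b). ∎

## 5. The sparse limit

For $d=2$, put $T=\nu^{-1}\log(1/\nu)$ and $\kappa=8\pi D$. For $d=3$, put $T=1/\nu$ and let $\kappa$ be as in Theorem 1. We must prove that
$$c(\nu)\sqrt T\to2\sqrt{D\kappa}.\tag{3}$$
The right side is the Fisher–KPP speed for diffusivity $D$ and branching rate $\kappa$.

### 5.1 The rate of new contacts

The path $x+Y$ comes within range of $X$ during $[0,t]$ exactly when $x\in W_t$. Put $A_s=\nu|W_{sT}|$.

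**Lemma 8.** *For $d=3$, the limit defining $\kappa$ exists and lies in $(0,\infty)$. For $d\in\{2,3\}$ and every $L$,*
$$\sup_{s\le L}|A_s-\kappa s|\to0\quad\text{in }L^2\text{ as }\nu\to0,$$
*uniformly in the initial directions.*

*Proof.* We adapt the classical analysis of the range of a random walk [5]. Couple two choices of initial directions by using the same turns. Once both flights have turned, the two difference paths are translates of each other. So changing the initial directions changes $V(t)=E|W_t|$ by $O(1)$.

Let $G_t^+$ and $G_t^-$ be the supremum and infimum of
$$E\int_0^t\mathbf 1_{|X_s-Y_s-y|\le1}\,ds$$
over $|y|\le1$ and the initial directions. We have the identity
$$\int dx\int_0^t\mathbf 1_{|X_s-Y_s-x|\le1}\,ds=|B|t.$$
The strong Markov property at the first visit to $B(x,1)$ gives, for every $\varepsilon>0$,
$$|B|t\le V(t)G_t^+,\qquad V(t)G^-_{\varepsilon t}\le|B|(1+\varepsilon)t.$$

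For $d=2$, Lemma 3(iii) gives $G_t^\pm\sim|B|\log t/(8\pi D)$. Hence $V(t)\sim8\pi Dt/\log t$.

For $d=3$, the function $V$ is subadditive when the directions are uniform, and $G_\infty^+<\infty$. Hence $V(t)/t$ has a limit in $(0,\infty)$.

In both cases $EA_s\to\kappa s$, locally uniformly in $s$. The increment $A_s-A_u$ is at most $\nu$ times the volume swept during $[uT,sT]$. The Markov property thus yields
$$E(A_s-A_0)^2=2E\int_0^s(A_s-A_u)\,dA_u\le2\kappa E\int_0^s(s-u)\,dA_u+o(1)\to\kappa^2s^2.$$
Hence $A_s\to\kappa s$ in $L^2$. Monotonicity in $s$ makes the convergence uniform on $[0,L]$. ∎

### 5.2 Upper bound in (3)

We use a Laplace transform over journeys, as in [9], but count only first contacts.

For distinct nodes $\omega_0,\dots,\omega_k$, set $\sigma_0=0$. Let $\sigma_i$ be the first time $t\ge\sigma_{i-1}$ at which $\omega_i$ and $\omega_{i-1}$ are within range. Any journey through these nodes that starts at time 0 satisfies $\sigma_i\le t_i$.

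Fix a unit vector $e$, a number $b>0$, and $a>Db^2+\kappa$. Put $\lambda=b/\sqrt T$ and $\theta=a/T$. Summing over tuples of distinct nodes, define
$$M_k=E\sum_{\omega_0,\dots,\omega_k}\mathbf 1_{|\omega_0(0)|\le1,\ \sigma_k<\infty}\exp\big(\lambda e\cdot\omega_k(\sigma_k)-\theta\sigma_k\big).$$

Apply the Mecke formula and integrate over $\omega_k$ first. The time $\sigma_{k-1}$ does not depend on $\omega_k$, and $m$ is stationary. Also $|\omega_k(\sigma_k)-\omega_{k-1}(\sigma_k)|\le1$. The strong Markov property of $\omega_{k-1}$ at $\sigma_{k-1}$ then gives $M_k\le qM_{k-1}$, where
$$q=\exp(\lambda)\sup_{w_0}E\int_{[0,\infty)}\exp\big(b\,e\cdot X_{sT}/\sqrt T-as\big)\,dA_s.$$
Here $dA$ includes the atom $A_0$ at zero.

By Lemmas 3 and 8, the contribution of $[0,L]$ converges to $\kappa\int_0^L\exp((Db^2-a)s)\,ds$. Uniform integrability follows from Lemma 3(i) and the $L^2$ bound on $A_L$.

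By the Markov property and Cauchy–Schwarz, the contribution of $[j,j+1]$ is at most $C\exp(-(a-Db^2-o(1))j)$. Therefore
$$q\to\frac{\kappa}{a-Db^2}<1.$$

For small $\nu$ we thus have $\sum M_k<\infty$. Apply Lemma 3(i) to the last node after time $\sigma_k$. Summing over the nodes informed at time $t$ from sources in $B(1)$, we get
$$E\sum_\omega\exp(\lambda e\cdot\omega(t))\le C\exp(\theta t)\sum_kM_k.$$
Markov's inequality and Theorem 1(a) give $c(\nu)\le\theta/\lambda=a/(b\sqrt T)$. Take $b=\sqrt{\kappa/D}$ and let $a\downarrow2\kappa$. This proves the upper bound in (3).

### 5.3 Lower bound in (3)

In this subsection, time is measured in units of $T$ and space in units of $\sqrt T$. The transmission range becomes $T^{-1/2}$.

Fix $0<u<2\sqrt{D\kappa}$. For small $\eta\in(0,u)$ and large $L$, define
$$G=\{x:\eta L<x_1<(u-\eta)L,\ |x_2|<\eta L\},\qquad z_\pm=L(ue_1\pm\eta e_2),$$
$$f(x)=(1-\eta)\min\{1,\operatorname{dist}(x,G^c)\},\qquad Q(d\omega)=f(\omega(0))\,\nu m(d\omega).$$
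We regard $Q$ as a measure on paths indexed by $[0,L]$.

**Lemma 9.** *Take $\eta$ small and then $L$ large. For every $p<1$ there is $K$ such that the following holds for all small $\nu$.*

*Start $K$ informed independent flights, called founders, at arbitrary positions in $B(1)$ with arbitrary directions. Add an independent Poisson process of intensity $Q$. Then, with probability at least $p$, each ball $B(z_\pm,1)$ contains at least $K$ informed nodes at time $L$.*

*Proof.* **Step 1: the limiting process.** Consider binary branching Brownian motion with motion $Z$ and branching rate
$$\beta(s,x)=\kappa Ef(x+Z_s)\le\kappa.$$
For one ancestor at $x\in B(1)$, the expected number of descendants in the open unit ball around $z_\pm$ at time $L$ is
$$E_x\Big[\exp\Big(\int_0^L\beta(s,Z_s)\,ds\Big);\ |Z_L-z_\pm|<1\Big].\tag{4}$$

Let $\psi(s)=use_1\pm(s-(1-\eta)L)_+e_2$. By the Cameron–Martin formula, $Z$ stays within $L^{2/3}$ of $\psi$ and ends in the target ball with probability at least $\exp(-L(u^2+\eta)/(4D)-o(L))$.

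For $2\eta/u\le s/L\le1-2\eta/u-\eta$, the point $\psi(s)$ is at distance at least $\eta L$ from $G^c$. Thus (4) is at least
$$\exp\Big(L\Big[(1-\eta)\Big(1-\frac{4\eta}u-\eta\Big)\kappa-\frac{u^2+\eta}{4D}-o(1)\Big]\Big).$$
This exceeds 3 for small $\eta$ and large $L$.

The number of descendants of one ancestor has second moment at most $2e^{2\kappa L}$. By Chebyshev's inequality, for large $K$, any $K$ ancestors in $B(1)$ place at least $K$ descendants in each open target ball with probability at least $(1+p)/2$.

It remains to compare the network with this process. By compactness, we may work along a sequence $\nu\to0$ on which the founders' starting positions converge.

**Step 2: a tree of flights.** An *individual* has a birth time $\sigma$ and a path on $[\sigma,L]$. The founders have $\sigma=0$.

Give each individual its own independent Poisson process of intensity $Q$. Its children are the paths of this process that come within its range during $[\sigma,L]$. Each child is born at the first such contact.

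Condition on the path $X$ of an individual. Its children's birth times then form a Poisson process; let $\Lambda(t)$ be the cumulative intensity. A path $x+Y$ in contact with $X$ at time $s$ satisfies $|x-(X_s-Y_s)|\le T^{-1/2}$. Since $f$ is Lipschitz,
$$\Lambda(t)=E\Big[\int_{[\sigma,t]}\big(f(X_s-Y_s)+O(T^{-1/2})\big)\,dA_{s-\sigma}\ \Big|\ X\Big],$$
where $A$ is computed from $X-Y$ after time $\sigma$.

By Lemma 8 and tightness of the rescaled paths, we may replace $dA$ by $\kappa\,ds$. Lemma 3(ii) then gives
$$\sup_{t\in[\sigma,L]}\Big|\Lambda(t)-\int_\sigma^t\beta(s,X_s)\,ds\Big|\to0$$
in probability, uniformly in the individual's time, position and direction at birth.

Each child is born within $T^{-1/2}$ of its parent. Given $X$ and the children's birth data, their subsequent motions are independent flights, by the strong Markov property. These converge to Brownian motions uniformly in their initial directions.

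Induction on generations now shows that the genealogy, birth times and paths converge jointly in law to those of Step 1. The limiting tree is almost surely finite, so the convergence holds for the entire tree.

**Step 3: embedding the tree in one Poisson process.** Enumerate the individuals in breadth-first order. Let $H_i$ be the set of paths that come within range of individual $i$ during its life, with $H_i=\emptyset$ if that individual does not exist. We claim that
$$Q(H_i\cap H_j)\to0\quad\text{in probability, for }i\ne j.\tag{5}$$

Let $H_{ij}$ consist of the paths that meet $i$ and, at the same or a later time, meet $j$. Then $H_i\cap H_j=H_{ij}\cup H_{ji}$.

Give $i$ a second, independent set of children who do not reproduce. Step 2 applies to this enlarged tree. In the limit, each extra child stays at positive distance from $j$ while both are alive. Indeed, when the younger of the two is born, its parent and the older one are distinct Brownian particles, and so almost surely occupy different positions. Afterwards their difference is a Brownian motion, which does not hit zero because $d\ge2$.

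Thus the probability that an extra child comes within $T^{-1/2}$ of $j$ tends to zero. Given the original tree, this probability is $1-e^{-Q(H_{ij})}$. This proves (5).

Fix $J$ so large that the tree has at most $J$ individuals with probability close to 1. Let $\Pi_j$ be the Poisson process of individual $j$. Form a single configuration by using $\Pi_j$ on $H_j\setminus\bigcup_{i<j}H_i$ for $j\le J$, and a further independent copy elsewhere.

These sets are disjoint, and each is determined before the corresponding $\Pi_j$ is revealed. So the resulting configuration is Poisson with intensity $Q$ and is independent of the founders.

By (5), with probability tending to 1, no $\Pi_j$ has a point in $H_j\cap\bigcup_{i<j}H_i$. If also the tree has at most $J$ individuals, all the non-founders are distinct nodes of this configuration, and each is informed from its birth onward. Steps 1 and 2 finish the proof. ∎

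To iterate Lemma 9, we assign disjoint sets of trajectories to different blocks. This is possible because the blocks advance linearly, whereas individual nodes diffuse.

For $i\ge0$ and $i+j$ even, put $z_{ij}=L(iue_1+j\eta e_2)$ and
$$\mathcal C_{ij}=\big\{\omega:\ \omega(iL)\in z_{ij}+G,\quad|\omega(iL)-\omega((i-k)L)|\le\eta kL\ \text{ for all integers }k\ge1\big\}.$$
Also put $\mathcal C_*=\{\omega:|\omega(0)|\le1\}$.

These sets are pairwise disjoint. For equal $i$, the regions $z_{ij}+G$ are disjoint. A path in classes at levels $i'<i$ would move more than
$$L((i-i'-1)u+2\eta)\ge\eta(i-i')L$$
between times $i'L$ and $iL$, which the definition forbids. The same comparison applies to $\mathcal C_*$ when $\eta L>1$.

Given the position and the direction $w$ at time $iL$, the past and future of a path are independent. By Lemma 3(i), the condition on the past in $\mathcal C_{ij}$ has probability
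$$\pi(w)\ge1-\sum_{k\ge1}Ce^{-\eta^2kL/C}\ge1-\eta$$
for large $L$, uniformly in $\nu$.

Retain each node of $\mathcal C_{ij}$ independently with probability $f(\omega(iL)-z_{ij})/\pi(w)$. The retained paths during $[iL,(i+1)L]$ form a Poisson process whose intensity is a translate of $Q$. These processes are independent for different $(i,j)$.

With positive probability, $\mathcal C_*$ contains $K$ nodes. Inform them and use them as founders at $(0,0)$. At each site that has founders, run Lemma 9 with that site's retained nodes. A success at $(i,j)$ supplies $K$ founders at each of $(i+1,j\pm1)$.

The founders at level $i$ belong to $\mathcal C_*$ or to earlier levels. Their selection depends only on the thinning and on paths up to time $iL$. Founders at different sites of a level are distinct, since the balls $B(z_{ij},1)$ are disjoint. Conditionally on the history, the blocks at level $i$ therefore succeed independently, each with probability at least $p$.

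For $p$ close to 1, oriented percolation shows that the construction continues forever with positive probability. In that event, one of the $K$ initial sources has $\rho_{iL}\ge iuL-1$ for infinitely many $i$. In the original units, Theorem 1(a) gives $c(\nu)\ge u/\sqrt T$.

This proves (3), and hence Theorem 1(c). ∎

## 6. Straight-line motion

Now let $d=2$ and $\tau=0$. Fix a unit vector $e$. Give the space-time point $(z,t)$ the coordinates
$$y=e\cdot z-t\quad\text{(its \emph{lead})},\qquad x=e^\perp\cdot z.$$
A node moving at angle $\alpha$ to $e$ loses lead at rate $q=1-\cos\alpha$. Its *slope* is $dx/dt=\sin\alpha$, and $|\sin\alpha|\le\sqrt{2q}$. A message can gain lead only by hops.

### 6.1 Upper bound in Theorem 2

Put $\delta=\nu^{1/20}$, $\varepsilon_k=2\delta^k$ and $R_k=8^k$. Define
$$\|(y,x,t)\|_k=R_k^{-1}\max\{|y|,\ \varepsilon_k|x|/2,\ \varepsilon_k^2|t|\}.$$
Tile space-time by *$k$-cells*, which are boxes with side lengths $R_k$, $2R_k/\varepsilon_k$ and $R_k/\varepsilon_k^2$.

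A *$k$-piece* is a simple journey that ends when its displacement first has $k$-norm at least 1. Since hops have length at most 1, this norm never exceeds 2. The piece *recedes* if its total change in lead is at most $-R_k$. A node is *$k$-aligned* if $q\le\varepsilon_k^2$.

Since $\varepsilon_k|\sin\alpha|/2<\max(q,\varepsilon_k^2)$, we have the following.

> (∗) A $k$-piece that uses only one node recedes if that node is not $k$-aligned. Otherwise it lasts the full time $R_k/\varepsilon_k^2$.

Let $p_k$ be the probability that a non-receding $k$-piece with no $k$-aligned nodes starts in a given $k$-cell. All nodes are 0-aligned, so $p_0=0$. We claim that, for small $\nu$,
$$p_{k+1}\le C\delta^{-6}p_k^2+C\nu\delta^{-3}R_{k+1}^2.\tag{6}$$

A $(k+1)$-piece starting in a given cell stays within a bounded number of neighboring $(k+1)$-cells. The $k$-aligned nodes have density at most $C\nu\varepsilon_k$. Their speed is at most $\varepsilon_k^2$ in $y$ and at most $2\varepsilon_k$ in $x$. The expected number of them that visit these cells is therefore at most
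$$C\nu\varepsilon_kR_{k+1}^2\Big(\frac1{\varepsilon_{k+1}}+\frac{\varepsilon_k}{\varepsilon_{k+1}^2}+\frac{\varepsilon_k^2}{\varepsilon_{k+1}^3}\Big)\le C\nu\delta^{-3}R_{k+1}^2.$$

Suppose that none does. Cut a non-receding $(k+1)$-piece into $N$ consecutive $k$-pieces and a remainder. We show that at least three of these $k$-pieces are non-receding.

Otherwise the total change in lead would satisfy
$$-8R_k<\Delta y\le(7-N)R_k.$$
Hence $N<15$ and $|\Delta y|<R_{k+1}$. The other two coordinates would contribute at most $C\delta<1$ to the $(k+1)$-norm. This contradicts the definition of a $(k+1)$-piece.

The first and third non-receding $k$-pieces have no node in common. If they shared a node, simplicity would force the second to use that node alone, contrary to (∗). There are at most $C\delta^{-3}$ possible starting $k$-cells for each. The BK inequality proves (6).

By induction, $p_k\le\nu^{1/2}$ as long as $R_k\le\nu^{-1/8}$, since the right side of (6) is then $O(\nu^{0.6})$. Fix the largest such $k$. It has order $\log(1/\nu)$.

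Now allow all nodes. Call a $k$-piece *wild* if it neither recedes nor lasts the full time. The probability that a wild piece starts in a given cell is at most
$$p_k+C\nu R_k^2\le2\nu^{1/2},$$
where the second term accounts for nearby $k$-aligned nodes.

By (∗), a wild piece uses more than one node. So, along a simple journey, the first, third, fifth, … wild pieces have pairwise disjoint sets of nodes.

Consider simple journeys that start in a fixed cell and consist of $N$ pieces. There are at most $C^N$ sequences of starting cells. By BK, the probability that some such journey has at least $N/4$ wild pieces is at most
$$(2C)^N(2\nu^{1/2})^{N/8}.$$
For small $\nu$ this is summable. So almost surely, for all large $N$, every such journey has fewer than $N/4$ wild pieces.

A journey of duration $t$ contains $F\le t\varepsilon_k^2/R_k$ pieces that last the full time. If it has $N$ complete pieces and $N$ is large, then
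$$\Delta y\le2R_k(N/4+F+1)-R_k(3N/4-F)\le3\varepsilon_k^2t+2R_k.$$
For bounded $N$, the change $\Delta y$ is bounded.

Applying this to increasingly fine finite sets of directions $e$ gives
$$\limsup_{t\to\infty}\rho_t/t\le1+3\varepsilon_k^2=1+12\nu^{k/10}\le1+e^{-\log^2(1/\nu)/C}.\qquad∎$$

### 6.2 Lower bound in Theorem 2

Nearly parallel nodes stay close for a long time, so other nodes can relay messages between them. Iterating this observation makes their effective range grow geometrically.

We use new scales. For $k\ge1$, put
$$\varepsilon_k=\nu^{3k},\qquad T_k=\nu^4\varepsilon_k^{-2},\qquad h_k=4\varepsilon_kT_k,\qquad R_k=\tfrac12(3/2)^{k-1}.$$
We use only paths with $\cos\alpha>0$. Such a path with slope $a$ loses lead at rate at most $a^2$. A node has *level $k$* if $|a|\in[\varepsilon_k,2\varepsilon_k]$.

**Lemma 10.** *Let $\nu$ be small. Let $\gamma,\gamma'$ be fixed straight paths whose slopes are at most $2\varepsilon_k$ in absolute value. Suppose that at time $s$ their $x$-coordinates differ by at most $h_k$ and their leads differ by at most $R_k$.*

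*Then, with probability at least $1-3^ke^{-1/(C\nu)}$, we have $(\gamma,s)\to(\gamma',s+T_k)$ by a journey with at most $2^k$ hops, all of whose intermediate nodes have levels below $k$. The constant $C$ does not depend on $k$.*

*Proof.* For $k=1$ we have $h_1=4\nu$ and $R_1=1/2$, so the paths are already in range.

Suppose that the statement holds for $k$. Let $\gamma,\gamma'$ satisfy the hypotheses for $k+1$, with $s=0$. Note that $T_{k+1}=\nu^{-2}\varepsilon_k^{-2}$. Throughout $[0,T_{k+1}]$, their $x$-coordinates differ by at most $2h_{k+1}=8\nu/\varepsilon_k$, and each loses at most $4\nu^4$ in lead.

Look for a level-$k$ node $\omega$ with the following three properties.

1. It has the same $x$-coordinate as $\gamma$ at some time $s_1\in[0,T_{k+1}/2]$.
2. At that time, its lead is within $R_k/10$ of the average of the initial leads of $\gamma$ and $\gamma'$.
3. Its slope points toward the $x$-coordinate of $\gamma'$ at time $s_1$. Either sign is allowed in case of equality.

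Its transverse speed relative to either path is at least $\varepsilon_k/2$. The number of such nodes is Poisson, with mean at least
$$\nu\cdot\frac{\varepsilon_k}{2\pi}\cdot\frac{\varepsilon_k}2\cdot\frac{T_{k+1}}2\cdot\frac{R_k}5\ge\frac1{80\pi\nu}.$$

Choose one, if it exists. It reaches the $x$-coordinate of $\gamma'$ within time $16\nu\varepsilon_k^{-2}$ after $s_1$. Let $s_2$ be the later of this crossing time and $s_1+T_k$. Then
$$s_2-s_1\le16\nu\varepsilon_k^{-2},\qquad s_2+T_k\le T_{k+1}.$$
At time $s_2$, the $x$-coordinates of $\omega$ and $\gamma'$ differ by at most $3\varepsilon_kT_k\le h_k$.

Between $s_1$ and $s_2$, the node $\omega$ loses at most $64\nu$ in lead. Its lead therefore differs from that of $\gamma$ at time $s_1$, and from that of $\gamma'$ at time $s_2$, by at most
$$\tfrac34R_k+\tfrac1{10}R_k+68\nu\le R_k.$$

The nodes of lower levels are independent of $\omega$. Apply the induction hypothesis to $(\gamma,\omega)$ at time $s_1$ and to $(\omega,\gamma')$ at time $s_2$. A union bound over the three possible failures completes the induction. ∎

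Let $K$ be the least index with $R_K\ge\nu^{-6}$. Then $K=O(\log(1/\nu))$. Write $\varepsilon,T,R$ for the scales at this index.

For $i\ge0$ and $i+j$ even, a *station* at $(i,j)$ is a node with slope at most $\varepsilon$ in absolute value which, at time $iT$, satisfies
$$|x-j\varepsilon T|\le\varepsilon T/2,\qquad|y-iR/2|\le R/8.$$
The number of stations at a site is Poisson with mean at least $\nu^5R/(4\pi)\ge1/(4\pi\nu)$. If there are several, select the one with the greatest lead.

Call the edge from $(i,j)$ to $(i+1,j\pm1)$ *open* if both stations exist and are joined during $[iT,(i+1)T]$ by a journey with at most $2^K$ hops.

At time $iT$, the two stations differ by at most $3\varepsilon T$ in $x$ and by at most $3R/4+\nu^4\le R$ in lead. They are independent of the nodes of levels below $K$. Since $3^K$ is polynomial in $1/\nu$, Lemma 10 shows that each edge is closed with probability at most $e^{-1/(C\nu)}$.

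Lead increases only at hops. So the state of an edge from $(i,j)$ is determined by the nodes that, at some time in $[iT,(i+1)T]$, satisfy
$$|y-iR/2|\le R+2^K,\qquad|x-j\varepsilon T|\le2T+2^K.$$
Suppose that one path meets this condition for both $(i,j)$ and $(i',j')$. Its lead is non-increasing, so $|i-i'|\le C2^K$. It has unit speed, so $|j-j'|\le C2^K/\varepsilon$. The edges therefore have a range of dependence at most
$$r=\lceil C2^K/\varepsilon\rceil=e^{O(\log^2(1/\nu))}.$$

Dilate the oriented lattice by $3r$, and declare a long edge open if all of its $3r$ constituent edges are open. This gives a 1-dependent percolation whose edges are closed with probability at most $3re^{-1/(C\nu)}$, which tends to zero.

For small $\nu$, it survives with positive probability. On that event, a message from the station at $(0,0)$ satisfies
$$\liminf_{t\to\infty}\rho_t/t\ge1+\frac R{2T}\ge1+\nu^{6K}\ge1+e^{-C\log^2(1/\nu)}.\tag{7}$$

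It remains to pass to an arbitrary source. Let $E$ be the event that some node in $B(1)$ at time 0 is a source satisfying (7). By translation invariance, $P(E)>0$.

By the Mecke formula, we may treat the source as a fixed path $z+tw$ added to $\Pi$. The space-time shift by $(w,1)$ translates paths of direction $w'$ by $w-w'$. This vector is nonzero for almost every $w'$, so the shift is mixing for $\Pi$.

Almost surely, therefore, the translate of $E$ by $(z+nw,n)$ occurs for some integer $n\ge0$. At that time the source hands the message to a node from which (7) holds. This completes the proof of Theorem 2. ∎
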